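\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}

\title{\bf Optimal change-point tests for the tail parameter under unknown volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test for changes in the tail index $\alpha$ of the noise in a time series $X_j=\sigma_j\varepsilon_j$. The volatility is unobserved and may be long-range dependent, nonstationary and subject to leverage; only its empirical moments are restricted. We construct a test that involves no choice of threshold and keeps its level in finite samples for every noise distribution. Without knowing the second-order parameter $\beta$, it detects a change of order $(\log\log n/n)^{\beta/(2\beta+1)}$. No test achieves a better adaptive rate, even if it observes the noise itself. The same procedure is rate optimal for several changes and for gradual trends. These rates require a volatility moment of order $\alpha(1+\beta)$, and this order cannot be lowered.
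\end{abstract}

\section{Introduction and motivation}

Financial returns are heavy-tailed, and their volatility moves in long swings. A period with unusually many large losses therefore has two possible explanations: the volatility happened to be high, or the shocks themselves have become heavier-tailed. Only the second alters the exponent with which risk is extrapolated beyond the range of the data. This paper determines how small a change in the tail index can be told apart from the fluctuations of an unknown volatility.

\subsection{Tail index estimation and change-point problem}

We observe $X_j=\sigma_j\varepsilon_j$, $j=1,\dots,n$. Let $F_j$ be the distribution function of $\varepsilon_j$. If $\bar F_j=1-F_j$ is regularly varying with index $-\alpha_j$, we call $\alpha_j$ its tail index. The testing problem is
\[
H:\ F_1=\dots=F_n\qquad\text{against}\qquad A:\ \alpha_i\ne\alpha_j\ \text{ for some } i,j .
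\]
Under $H$, nothing is assumed about the common law.

Tests based on the Hill estimator were developed by \cite{QFP}, and for mixing sequences by \cite{KL} and \cite{Hoga}. \cite{EHZ}, \cite{HZ} and \cite{LP} allow the scale or the index to move over time. For Long Memory Stochastic Volatility (LMSV) time series, \cite{KS} showed that the Hill estimator has the same limit as for independent data, and \cite{BIK} treated leverage.

Our starting point is the work of \cite{BGK}, who obtain a Brownian bridge limit for a Hill-based change-point statistic in the LMSV model. Their theorem restricts the number $k_n$ of order statistics twice: through the memory parameter, and through the second-order behavior of the noise. Neither is known in practice. In their simulations, where $k_n$ is proportional to $n$, a $5\%$ test rejects up to $21\%$ of the time under strong memory. Power is studied there by simulation only. Restrictions on $k_n$ in terms of unknown quantities are common to this literature, and we know of no result in it that identifies the smallest detectable change.

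There is a reason to think that such restrictions are unavoidable. If $\bar F(x)=cx^{-\alpha}(1+O(x^{-\alpha\beta}))$, the best rate for estimating $\alpha$ from independent data is $n^{-\beta/(2\beta+1)}$ \citep{HW}. Estimators can adapt to $\beta$ at the price of a power of $\log\log n$ \citep{CK15}, but confidence intervals cannot adapt over the whole model \citep{CK14}. So an adaptive test cannot be obtained by comparing confidence intervals for $\alpha$. For independent, identically distributed data this does not matter, because two parts of the sample have the same bias. With an unknown volatility they have different distributions, and different biases, even under $H$.

We show that the problem can nevertheless be solved.
\begin{enumerate}
\item There is a test without a threshold parameter whose level holds for every $n$, every noise law and every predictable volatility that obeys a given bound on its empirical moments. No stationarity, mixing, memory or bias condition is needed (Theorem~\ref{thm:main}).
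\item For all $\beta$ simultaneously, the test detects a change of order $(\log\log n/n)^{\beta/(2\beta+1)}$, provided that the volatility has a moment of order $\alpha(1+\beta)$. It also localizes several changes and detects trends (Section~\ref{sec:rates}).
\item The detection rates, with their logarithmic factors, cannot be improved by an observer of $\varepsilon_1,\dots,\varepsilon_n$ (Theorem~\ref{thm:lower}). Thus an unknown volatility costs only a constant, however long its memory.
\item With only $q$ moments of the volatility, $\beta$ must be replaced by $\min\{\beta,q/\alpha-1\}$. For $q<\alpha$, some fixed changes cannot be detected consistently (Theorem~\ref{thm:vol}).
\end{enumerate}

\subsection{Tail empirical process}\label{sec:tep}

Let $\chi(x)=\int_1^e s^{-1}\1\{x>s\}\,ds$, so that $\chi(x)=\min\{\log x,1\}$ for $x>1$ and $\chi(x)=0$ otherwise. For an interval $I$ of indices and $u>0$, put
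\[
\widehat T_I(u)=\frac1{|I|}\sum_{j\in I}\chi\Big(\frac{X_j}u\Big),\qquad
T_I(u)=\frac1{|I|}\sum_{j\in I}h_j\Big(\frac u{\sigma_j}\Big),\qquad
h_j(u)=\E\,\chi\Big(\frac{\varepsilon_j}u\Big).
\]
Thus $\widehat T_I$ is a smoothed tail empirical distribution function and $T_I$ is its compensator. Both are nonincreasing and take values in $[0,1]$. As in \cite{KS} and \cite{BGK}, the difference $\widehat T_I-T_I$ is a normalized sum of martingale differences, and the memory of the volatility sits in $T_I$. Those papers go on to derive the limit of $T_I$. We use an exact identity instead.

For a probability measure $\mu$ on $(0,\infty)$, write $(g*\mu)(u)=\int g(u/z)\,\mu(dz)$. Let $\mu_I$ be the empirical distribution of $\sigma_j/c_I$, $j\in I$, where $c_I>0$ is any scale. If the noise has one and the same law on $I$ and $J$, with $h_j=h$, then $T_I(c_Iu)=(h*\mu_I)(u)$, and likewise for $J$. Convolutions commute, so
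\begin{equation}\label{eq:cross}
(T_I*\mu_J)(c_Iu)=(T_J*\mu_I)(c_Ju)\qquad\text{for all }u>0 .
\end{equation}
This holds for every path of the volatility, and the noise law has disappeared from it. Moreover, convolution multiplies a power function by a constant and leaves its exponent alone. Hence \eqref{eq:cross} cannot hold if $T_I$ and $T_J$ are close to power functions with different exponents. It is enough that this happens around one tail probability. We never need to know whether those exponents are close to the true tail indices, which is why adaptation is possible.

Identities of the form \eqref{eq:cross} are known as cross-relations in blind channel identification \citep{XLTK}. Drawing conclusions from all functions in a confidence band follows \cite{Donoho}, and related multiscale change-point methods are those of \cite{FMS} and \cite{Fry}.

\subsection{Stochastic volatility model}

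\begin{definition}\label{def:model}
Let $(\cF_j)_{j\ge0}$ be a filtration. We call $X_j=\sigma_j\varepsilon_j$ a stochastic volatility time series if $\sigma_j>0$ is $\cF_{j-1}$-measurable, and $\varepsilon_j$ is $\cF_j$-measurable and independent of $\cF_{j-1}$.
\end{definition}

This is our model throughout. It contains the LMSV model with leverage of \cite{BGK}, in which $\sigma_j=\sigma(Y_j)$ for a long-range dependent Gaussian moving average $Y_j$. It also contains every volatility that is independent of the noise, deterministic or not.

The model is preserved when $X_j$ is divided by any positive function $\hat\sigma_j$ of the earlier observations. Our assumptions then concern $\sigma_j/\hat\sigma_j$. The data may therefore be passed through a volatility filter, and the filter need not be correctly specified.

\subsection{Organisation of the paper}

Section~\ref{sec:main} states the assumptions, a confidence band for $T_I$ (Theorem~\ref{thm:band}) and the main result (Theorem~\ref{thm:main}). Detection rates follow as corollaries, and lower bounds close the section. Proofs are in Section~\ref{sec:proofs}. The Appendix verifies the assumptions for ergodic and long memory volatility.

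\section{Main results}\label{sec:main}

\subsection{Assumptions}

Let $\cI$ be a family of intervals of indices, with weights $\omega_I>0$ such that $\sum_{I\in\cI}\omega_I\le1$. Given a minimal length $m_0\ge4$, we use two families, in which $m_0\le2^i\le n$:
\begin{align*}
\cI_1&:\quad (0,2^i]\ \text{ and }\ (n-2^i,n], &\omega_I&=\frac1{4(i+1)^2};\\
\cI_2&:\quad \text{all }(l2^i,(l+1)2^i]\subset(0,n],\ l\in\mathbb Z, &\omega_I&=\frac{2^i}{2n(i+1)^2}.
\end{align*}
They can be used together after halving the weights.

\begin{definition}
A \emph{volatility class} $\cM$ is a set of probability measures $\mu$ on $(0,\infty)$ with $\mu([1,\infty))\ge1/2$. An interval $I$ is \emph{admissible} if $\mu_I\in\cM$ for some scale $c_I>0$, which may be random. We write
\[
K_q=\sup_{\mu\in\cM}\int(1\vee z)^q\,\mu(dz).
\]
For a nondecreasing function $w\ge1$, the class $\cM(w,K)$ consists of all $\mu$ with $\mu([1,\infty))\ge1/2$ and $\int w\,d\mu\le K$.
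\end{definition}

\begin{assumption}[Main Assumption]\label{ass:main}
Every $I\in\cI$ is admissible.
\end{assumption}

For $\cM(w,K)$ this bounds the average of $w(\sigma_j/c_I)$ over $I$, where $c_I$ is a median of the $\sigma_j$, $j\in I$. The order in which the $\sigma_j$ occur within $I$ is irrelevant, and the medians of different intervals may differ arbitrarily. The following conditions are needed for power only. We fix constants $0<\alpha_0<q$ and $R\ge2$.

\begin{assumption}[Technical Assumptions]\label{ass:tech}
\leavevmode
\begin{itemize}
\item[(TA.1)] $K_q<\infty$.
\item[(TA.2)] $|\log c_I|\le R\log(2|I|)$ for all $I\in\cI$.
\end{itemize}
\end{assumption}

Assumption~\ref{ass:main} and (TA.2) concern the realized path of the volatility. If they hold only with probability $1-\epsilon$, then $\epsilon$ is added to the error probabilities below.

\begin{proposition}\label{prop:adm}
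Let $\cM=\cM(w,K)$ and let $(\sigma_j)$ be stationary and ergodic. Suppose that $\PP(\sigma_1\ge c)>1/2$ and $\E\,w(\sigma_1/c)<K$ for some $c>0$. Then Assumption~\ref{ass:main} holds with $c_I=c$, with probability tending to one, in each of the following cases.
\begin{enumerate}
\item $\cI=\cI_1$ and $m_0\to\infty$.
\item $\cI=\cI_2$ and $m_0\ge n^\epsilon$ for some $\epsilon>0$; $\sigma_j=\sigma(Y_j)$ for a stationary standard Gaussian sequence with covariances $O(k^{-D})$, $0<D<1$; and $w(\sigma_1/c)$ has moments of all orders.
\end{enumerate}
\end{proposition}

Rates are stated for the usual second-order classes.

\begin{definition}
We write $F\in\cP(\alpha,\beta)$ if, for some $x_0\in[1/R,R]$,
\begin{equation}\label{eq:hall}
\big|\bar F(x)-(x/x_0)^{-\alpha}\big|\le R\,(x/x_0)^{-\alpha(1+\beta)}\qquad\text{for all }x>0 .
\end{equation}
\end{definition}

For $x<x_0$ the inequality is automatic. In particular, the classes decrease as $\beta$ increases.

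\subsection{A confidence band for the tail empirical process}

Fix a level $a\in(0,1)$ and put
\[
\ell_I(u)=\log\frac{2\,(4+\log_2|I|)\,(2+|\log u|)^2}{a\,\omega_I},\qquad
r_I(u)=3\sqrt{\frac{\ell_I(u)}{|I|}} .
\]

\begin{theorem}\label{thm:band}
For every stochastic volatility time series there is an event $\Omega_a$ with $\PP(\Omega_a)\ge1-a$ on which
\[
\Big|\sqrt{\widehat T_I(u)}-\sqrt{T_I(u)}\Big|\le r_I(u)\qquad\text{for all }I\in\cI\text{ and all }u>0 .
\]
\end{theorem}

We use the monotone envelopes
\[
T_I^-(u)=\sup_{v\ge u}\Big(\sqrt{\widehat T_I(v)}-r_I(v)\Big)_+^2,\qquad
T_I^+(u)=1\wedge\inf_{v\le u}\Big(\sqrt{\widehat T_I(v)}+r_I(v)\Big)^2 .
\]
They are nonincreasing and depend only on the data. Since $T_I$ is nonincreasing, on $\Omega_a$ we have
\begin{equation}\label{eq:env}
T_I^-\le T_I\le T_I^+,\qquad |T_I^\pm-T_I|\le4r_I\sqrt{T_I}+4r_I^2 .
\end{equation}

\subsection{Level and power of the test}

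The test asks whether \eqref{eq:cross} can be satisfied within the bands.

\begin{definition}
The intervals $I$ and $J$ are \emph{compatible} if there are $\mu,\nu\in\cM$ and $\kappa>0$ such that, for all $u>0$,
\begin{equation}\label{eq:comp}
(T_I^-*\mu)(u)\le(T_J^+*\nu)(\kappa u)\quad\text{and}\quad(T_J^-*\nu)(\kappa u)\le(T_I^+*\mu)(u).
\end{equation}
We reject $H$ if two intervals of $\cI$ are incompatible. The smallest interval containing an incompatible pair is called \emph{flagged}.
\end{definition}

For $\cM=\cM(w,K)$ and fixed $\kappa$, this is a linear feasibility problem in $(\mu,\nu)$. To describe its power we measure how far the noise is from a Pareto law at one threshold.

\begin{definition}
Fix $B\ge1$, and let $\alpha\in[\alpha_0,q]$, $u>0$ and $p\in(0,1]$. The noise on $I$ is \emph{$(\alpha,u,p)$-Pareto with error $b$} if for every $j\in I$ there is $\gamma_j\in[1/B,B]$ with
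\begin{equation}\label{eq:par}
\Big|\frac{\bar F_j(u/z)}p-\gamma_jz^\alpha\Big|\le b\,(1\vee z)^q\qquad\text{for all }z>0 .
\end{equation}
In this case we put
\[
\Delta_I=b+\sqrt{\frac{\ell_I(c_Iu)}{|I|\,p}} .
\]
\end{definition}

The two terms of $\Delta_I$ correspond to the bias and the stochastic error of an estimator of $\alpha$ that uses the top fraction $p$ of the data in $I$.

\begin{theorem}\label{thm:main}
On $\Omega_a$, the following statements hold for all admissible $I,J\in\cI$.
\begin{enumerate}
\item If $F_j$ is the same for all $j\in I\cup J$, then $I$ and $J$ are compatible. In particular, under $H$ and Assumption~\ref{ass:main} the test rejects with probability at most $a$, for every $n$ and every noise law.
\item Assume {\rm(TA.1)}. There is a constant $C=C(\alpha_0,q,K_q,B)$ with the following property. If the noise is $(\alpha,u,p)$-Pareto on $I$ and $(\alpha',u',p)$-Pareto on $J$, and
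\[
|\alpha-\alpha'|>C\,(\Delta_I+\Delta_J),
\]
then $I$ and $J$ are incompatible.
\end{enumerate}
\end{theorem}

The test does not depend on $p$, $u$ or $u'$. These may be chosen afterwards so as to make $\Delta_I+\Delta_J$ small, and the test then performs as if the best threshold had been known. Under the second-order condition of \cite{BGK}, with rate function $\eta^*$ of index $-\rho$ and $\alpha+\rho<q$, Lemma~4.1 of \cite{KS} gives \eqref{eq:par} with $p=\bar F(u)$ and $b=O(\eta^*(u))$.

\begin{remark}
The event $\Omega_a$ does not depend on $\cM$, so the theorem holds for all volatility classes at once. Instead of fixing $K$ in advance, one can report the supremum of the values $K$ at which the test rejects. Under $H$ this is a lower confidence bound for the $K$ that the volatility requires.
\end{remark}

\subsection{Detection and localization rates}\label{sec:rates}

In this subsection Assumptions~\ref{ass:main} and~\ref{ass:tech} are in force, and all conclusions hold on $\Omega_a$. Unless stated otherwise, $C$ depends only on $\alpha_0,q,K_q,R$.

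\begin{corollary}[One change]\label{cor:one}
Let $\cI=\cI_1$. Suppose that the noise law is $F$ up to time $k$ and $G$ afterwards, with $m=\min\{k,n-k\}\ge4m_0$. Put $\lambda=\log(1/a)+\log\log m$.
\begin{enumerate}
\item If $F\in\cP(\alpha,\beta)$ and $G\in\cP(\alpha',\beta)$ with $\beta>0$ and $\alpha,\alpha'\in[\alpha_0,q/(1+\beta)]$, then the test rejects whenever
\begin{equation}\label{eq:rate}
|\alpha-\alpha'|\ge C\Big(\frac\lambda m\Big)^{\beta/(2\beta+1)} .
\end{equation}
\item Suppose only that one of the two laws has a tail index $\alpha<q$, and that the positive part of the other is not identically zero and has a finite moment of some order larger than $\alpha$. Then the test rejects whenever $\lambda/m\le\epsilon$, where $\epsilon>0$ depends only on $F,G,q,K_q,R$.
\end{enumerate}
\end{corollary}

\begin{corollary}[Several changes]\label{cor:many}
Let $\cI=\cI_2$. The noise law is nonconstant on every flagged interval. Conversely, suppose that it equals $F$ on one stretch of $m\ge4m_0$ consecutive indices and $G$ on another. If $F$ and $G$ satisfy the conditions of part~1 of Corollary~\ref{cor:one} with
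\[
\lambda=\log(1/a)+\log\log m+\log(n/m),
\]
then the smallest interval containing both stretches contains a flagged interval.
\end{corollary}

Take the two stretches adjacent. A change of size $\delta$ is then enclosed in a flagged interval whose length is of order $\max\{m_0,\delta^{-2-1/\beta}\log(n/a)\}$, provided that the neighboring changes are that far away. These intervals are simultaneous confidence statements, for any number of changes.

\begin{corollary}[Trends]\label{cor:trend}
Let $\cI=\cI_2$ and $a\ge1/n$. Suppose that $F_j\in\cP(\alpha_j,\beta)$ with $\alpha_j\in[\alpha_0,q/(1+\beta)]$, and that $|\alpha_i-\alpha_j|\le R\,(|i-j|/n)^s$ for some $s\in(0,1]$. Put
\[
\varrho_n=\Big(\frac{\log n}n\Big)^{1/(2+1/\beta+1/s)}
\]
and assume $n\varrho_n^{1/s}\ge4m_0$. Then the test rejects whenever $\max_{i,j}|\alpha_i-\alpha_j|\ge C\varrho_n$. Here $C$ also depends on $\beta$.
\end{corollary}

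\begin{example}
Consider the LMSV model with $\sigma_j=\exp(\tau Y_j)$. Take $w(z)=\exp((\log_+z)^{3/2})$ and $K>\E\,w(e\sigma_1)$, so that $K_q<\infty$ for every $q$. Use $\cI_1$ with $m_0=\lceil\log n\rceil$ and $a=1/\log n$. Proposition~\ref{prop:adm} applies with $c=1/e$.

Under $H$ the rejection probability tends to zero, whatever the memory parameter, the leverage and the noise law. It tends to one if, after a fixed proportion of the sample, the index changes by $C(\log\log n/n)^{\beta/(2\beta+1)}$ within the classes $\cP(\cdot,\beta)$, for any $\beta>0$. If $\tau$ is unknown, let $K$ tend to infinity. Then $C$ is replaced by a sequence that can be made to grow arbitrarily slowly.
\end{example}

\subsection{Optimality}

Fix $\alpha>0$. Under $\PP_0$, let the $\varepsilon_j$ be Pareto with $\bar F(x)=x^{-\alpha}$, $x\ge1$. Call a sequence of families of alternatives \emph{undetectable} if
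\[
\limsup_{n\to\infty}\Big(\inf_{\PP}\E_{\PP}\phi_n-\E_0\phi_n\Big)\le0
\]
for all randomized tests $\phi_n$ based on $\varepsilon_1,\dots,\varepsilon_n$, the infimum being taken over the $n$th family. Such tests can simulate any volatility that is independent of the noise. The next theorem therefore applies to each such volatility, even if it is observed.

\begin{theorem}\label{thm:lower}
Let $0<\beta_0<\beta_1$, and let $m\to\infty$ with $m\le n/2$. For a sufficiently small $c>0$, the following families are undetectable. In 1 and 2, the variables not mentioned keep their law under $\PP_0$.
\begin{enumerate}
\item For some $\beta\in[\beta_0,\beta_1]$, the last $m$ noise variables have a common law in $\cP(\alpha+\delta,\beta)$, where $\delta=c(\lambda/m)^{\beta/(2\beta+1)}$ and $\lambda=\log\log m$.
\item The same holds for $m$ consecutive variables at an unknown position, with $\lambda=\log\log m+\log(n/m)$. Here we assume $\lambda\le\sqrt m$.
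\item For given $\beta$ and $s$, we have $F_j\in\cP(\alpha_j,\beta)$ with $|\alpha_j-\alpha|\le\varrho_n$, $|\alpha_i-\alpha_j|\le R(|i-j|/n)^s$ and $\max_{i,j}|\alpha_i-\alpha_j|\ge c\varrho_n$.
\end{enumerate}
Moreover, for given $\beta,\epsilon>0$ and all small $\delta$, there is $G\in\cP(\alpha+\delta,\beta)$ such that moving a change from the Pareto law to $G$ by at most $c'\delta^{-2-1/\beta}$ steps alters the law of the noise by at most $\epsilon$ in total variation. Here $c'=c'(\alpha,\beta,\epsilon)>0$.
\end{theorem}

For fixed $a$, the three detection rates of Section~\ref{sec:rates} are thus optimal up to constants. The localization rate $\delta^{-2-1/\beta}\log n$ is optimal up to the factor $\log n$. It remains to justify the condition $\alpha(1+\beta)\le q$.

\begin{theorem}\label{thm:vol}
Let $\cM=\cM(w,K)$ with $w(z)=(1\vee z)^q$ and $K>1$, and let $\epsilon>0$. Consider the alternative in which $\sigma_j\equiv1$ and the noise is exactly Pareto, with index $\alpha+\delta$ for $j\le n-m$ and index $\alpha$ afterwards. There is $c=c(\alpha,q,K,\epsilon)>0$ with the following property. If
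\[
\alpha<q\ \text{ and }\ \delta\le c\,m^{-\beta_q/(2\beta_q+1)},\quad\text{where }\beta_q=q/\alpha-1,
\]
or if $\alpha>q$ and $\delta\le c$, then the law of $(X_1,\dots,X_n)$ is within $\epsilon$ in total variation of its law in a model that satisfies $H$ and in which every interval of $\cI_1$ is admissible.
\end{theorem}

Since the classes $\cP(\alpha,\beta)$ are nested, Corollary~\ref{cor:one} applies with $\min\{\beta,q/\max(\alpha,\alpha')-1\}$ in place of $\beta$. Theorem~\ref{thm:vol} shows that the resulting exponent is sharp. When the second term attains the minimum, our upper and lower bounds differ by a power of $\log\log m$.

\begin{remark}\label{rem:weak}
A rejection says that the noise law has changed. One might prefer the larger hypothesis that only the index is constant, with laws varying in $\cP(\cdot,\beta_0)$. Then adaptation is impossible, even for $\sigma_j\equiv1$: the exact Pareto alternative of Theorem~\ref{thm:vol} is within $\epsilon$ of this hypothesis as soon as $\delta\le c\,m^{-\beta_0/(2\beta_0+1)}$.
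\end{remark}

\begin{remark}
Our results concern the level and the rates. The constants are not optimized, the test is conservative, and we have not studied it numerically.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:band}}

We average exponential supermartingales over the threshold and apply Jensen's inequality, as in PAC-Bayesian bounds \citep{Seldin}. For $I\in\cI$ and $y\in\mathbb R$, let
\[
N_I(y)=\sum_{j\in I}\1\{X_j>e^y\},\qquad\Lambda_I(y)=\sum_{j\in I}\bar F_j(e^y/\sigma_j),
\]
and put $D_I(\theta,y)=\theta\,(N_I(y)-\Lambda_I(y))-\theta^2\Lambda_I(y)$. Given $\cF_{j-1}$, the $j$th indicator is a Bernoulli variable with mean $\pi_j=\bar F_j(e^y/\sigma_j)$. For $|\theta|\le1$, its moment generating function satisfies
\[
1+\pi_j(e^\theta-1)\le\exp\big((\theta+\theta^2)\pi_j\big).
\]
Successive conditioning gives $\E\,e^{D_I(\theta,y)}\le1$.

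The set $\Theta_I=\{\pm2^{-i}:\ i\in\mathbb Z,\ 0\le i\le1+\frac12\log_2|I|\}$ has at most $4+\log_2|I|$ elements. Hence
\[
Q=\sum_{I\in\cI}\frac{\omega_I}{4+\log_2|I|}\sum_{\theta\in\Theta_I}\int_{\mathbb R}e^{D_I(\theta,y)}\frac{dy}{2(1+|y|)^2}
\]
has expectation at most $1$, and $\Omega_a=\{Q\le1/a\}$ has probability at least $1-a$.

Work on $\Omega_a$, and fix $I$ and $u$. Write $x=\log u$, $\ell=\ell_I(u)$, $t=|I|\,T_I(u)$ and $\hat t=|I|\,\widehat T_I(u)$. Then $\hat t$ and $t$ are the integrals of $N_I$ and $\Lambda_I$ over $[x,x+1]$. On this interval $1+|y|\le2+|x|$. For every $\theta\in\Theta_I$, Jensen's inequality therefore gives
\[
\exp\big(\theta(\hat t-t)-\theta^2t\big)\le\int_x^{x+1}e^{D_I(\theta,y)}\,dy\le e^\ell .
\]
Since both signs are available, $|\hat t-t|\le\ell/\theta+\theta t$ for all positive $\theta\in\Theta_I$.

If $t\le\ell$, take $\theta=1$ to get $|\sqrt{\hat t}-\sqrt t|\le|\hat t-t|^{1/2}\le\sqrt{2\ell}$. If $t>\ell$, then $|I|^{-1/2}\le\sqrt{\ell/t}<1$, because $\ell\ge1$ and $t\le|I|$. So there is $\theta\in\Theta_I$ with $\frac12\sqrt{\ell/t}<\theta\le\sqrt{\ell/t}$. This gives $|\hat t-t|\le3\sqrt{\ell t}$ and $|\sqrt{\hat t}-\sqrt t|\le3\sqrt\ell$. Dividing by $\sqrt{|I|}$ proves the theorem. \qed

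\subsection{Proof of Theorem~\ref{thm:main}}

We work on $\Omega_a$. From here on the arguments are deterministic.

\subsubsection{The hypothesis}

Take $\mu=\mu_J$, $\nu=\mu_I$ and $\kappa=c_J/c_I$. Both measures lie in $\cM$ by admissibility. By \eqref{eq:cross}, $(T_I*\mu)(u)=(T_J*\nu)(\kappa u)$ for all $u$. Convolution preserves inequalities, so \eqref{eq:env} implies \eqref{eq:comp}. This proves part~1.

\subsubsection{The convolved bands}

In the rest of this proof, $C$ and $C_1$ denote constants that depend only on $\alpha_0,q,K_q,B$.

\begin{lemma}\label{lem:conv}
Let $I$ be admissible, let the noise on $I$ be $(\alpha,u,p)$-Pareto, and let $\Delta_I\le1$. For every $\mu\in\cM$ there is $M\ge e^{-q}/(4B)$ such that, for both signs,
\[
\Big|\frac{(T_I^\pm*\mu)(c_Iu/z)}p-Mz^\alpha\Big|\le C_1\Delta_I\,(1\vee z)^q\qquad\text{for all }z>0 .
\]
\end{lemma}

\begin{proof}
Put $t(z)=T_I(c_Iu/z)/p$ and $t^\pm(z)=T_I^\pm(c_Iu/z)/p$. These functions are nondecreasing.

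\emph{Step 1: the compensator.} Let $k_\alpha=\int_1^es^{-1-\alpha}\,ds\in[e^{-q},1]$. Since $h_j(u/z)=\int_1^es^{-1}\bar F_j(us/z)\,ds$, condition \eqref{eq:par} gives
\[
\big|h_j(u/z)/p-k_\alpha\gamma_jz^\alpha\big|\le b\,(1\vee z)^q .
\]
Replace $z$ by $z\sigma_j/c_I$, use $1\vee zy\le(1\vee z)(1\vee y)$, and average over $j\in I$. We obtain
\begin{equation}\label{eq:step1}
|t(z)-M_0z^\alpha|\le K_q\,b\,(1\vee z)^q,\qquad M_0=\frac{k_\alpha}{|I|}\sum_{j\in I}\gamma_j\Big(\frac{\sigma_j}{c_I}\Big)^\alpha .
\end{equation}
At least half of the ratios $\sigma_j/c_I$ are $\ge1$, and $\alpha\le q$. Hence $e^{-q}/(2B)\le M_0\le BK_q$. In particular $t(z)\le C(1\vee z)^q$.

\emph{Step 2: the bands.} Let $\ell=\ell_I(c_Iu)$ and $z_0=|I|^{-1/\alpha}$. By the definition of $\ell_I$,
\[
\ell_I(c_Iu/z)\le\ell+2\log(1+|\log z|),\qquad\ell\ge\log(4+\log_2|I|).
\]
So $\ell_I(c_Iu/z)\le C\ell\,(1\vee z)^q$ for $z\ge z_0$, and therefore $r_I(c_Iu/z)^2/p\le C\Delta_I^2(1\vee z)^q$. Together with \eqref{eq:env} and \eqref{eq:step1}, this yields
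\begin{equation}\label{eq:step2}
|t^\pm(z)-M_0z^\alpha|\le C\Delta_I\,(1\vee z)^q
\end{equation}
for $z\ge z_0$. For $z<z_0$, monotonicity gives
\[
0\le t^\pm(z)\le t^+(z_0)\le M_0/|I|+C\Delta_I,\qquad 0\le M_0z^\alpha\le M_0/|I| .
\]
Since $1/|I|\le\Delta_I$, inequality \eqref{eq:step2} holds for all $z>0$.

\emph{Step 3: convolution.} We have $(T_I^\pm*\mu)(c_Iu/z)/p=\int t^\pm(zy)\,\mu(dy)$. Integrating \eqref{eq:step2} proves the lemma with $M=M_0\int y^\alpha\mu(dy)\ge M_0/2$.
\end{proof}

\subsubsection{The alternative}

Suppose that $I$ and $J$ are compatible, and put $\Delta=\Delta_I+\Delta_J$. We have to show that $|\alpha-\alpha'|\le C\Delta$. Let
\[
Z=(8Be^q)^{1/\alpha_0},\qquad\eta=C_1\Delta Z^q .
\]
Since $|\alpha-\alpha'|\le q$, we may assume that $\Delta\le1$ and $\eta<1/2$.

With $\mu$ and $\nu$ from \eqref{eq:comp}, define the nondecreasing functions
\[
\psi^\pm(z)=\frac{(T_I^\pm*\mu)(c_Iu/z)}p,\qquad\varphi^\pm(z)=\frac{(T_J^\pm*\nu)(c_Ju'/z)}p .
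\]
Condition \eqref{eq:comp} says that, for some $\kappa'>0$,
\begin{equation}\label{eq:comp2}
\psi^-(z)\le\varphi^+(\kappa'z)\quad\text{and}\quad\varphi^-(\kappa'z)\le\psi^+(z)\qquad\text{for all }z>0 .
\end{equation}
By Lemma~\ref{lem:conv}, there are $M,M'\ge e^{-q}/(4B)$ with
\begin{equation}\label{eq:close}
|\psi^\pm(z)-Mz^\alpha|\le\eta,\qquad|\varphi^\pm(z)-M'z^{\alpha'}|\le\eta\qquad\text{for }0<z\le Z .
\end{equation}
By the choice of $Z$, both $MZ^\alpha$ and $M'Z^{\alpha'}$ are at least $2$.

Let $z_1\le Z$ solve $Mz_1^\alpha=1$. Then
\[
\varphi^-(\kappa'z_1)\le\psi^+(z_1)\le1+\eta<2-\eta\le\varphi^-(Z),
\]
so $\kappa'z_1<Z$. We can thus combine \eqref{eq:comp2} and \eqref{eq:close} at $z=z_1$ and at $z=z_1/e$. With $W=M'(\kappa'z_1)^{\alpha'}$, this gives
\[
|1-W|\le2\eta,\qquad|e^{-\alpha}-We^{-\alpha'}|\le2\eta .
\]
Hence $|e^{-\alpha}-e^{-\alpha'}|\le4\eta$, and $|\alpha-\alpha'|\le4e^q\eta\le C\Delta$. \qed

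\subsection{Proof of Corollaries~\ref{cor:one}, \ref{cor:many} and~\ref{cor:trend}}

\begin{proof}[Proof of part 1 of Corollary~\ref{cor:one} and of Corollary~\ref{cor:many}]
The first assertion of Corollary~\ref{cor:many} is part~1 of Theorem~\ref{thm:main}.

For the detection statements, choose $i$ with $m/4<2^i\le m/2$. In the setting of Corollary~\ref{cor:one}, let $I=(0,2^i]$ and $J=(n-2^i,n]$. In the setting of Corollary~\ref{cor:many}, each stretch contains an interval of $\cI_2$ of length $2^i$; call these $I$ and $J$.

We may assume $\lambda\le m$, since otherwise \eqref{eq:rate} cannot hold for $C>q$. Put $p=(\lambda/m)^{1/(2\beta+1)}\in[1/m,1]$ and $u=x_0p^{-1/\alpha}$, with $x_0$ from \eqref{eq:hall} for $F$. Then
\[
|\bar F(u/z)/p-z^\alpha|\le Rp^\beta z^{\alpha(1+\beta)}\le Rp^\beta(1\vee z)^q ,
\]
which is \eqref{eq:par} with $B=1$ and $b=Rp^\beta$. By (TA.2), $|\log(c_Iu)|\le C\log m$. In both settings, the choice of the weights then gives $\ell_I(c_Iu)\le C\lambda$. Therefore
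\[
\Delta_I\le Rp^\beta+C\sqrt{\lambda/(mp)}\le C(\lambda/m)^{\beta/(2\beta+1)} .
\]
The same bound holds for $\Delta_J$ with the same $p$, and part~2 of Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of part 2 of Corollary~\ref{cor:one}]
Take $I$ and $J$ as above. By symmetry, let $F$ have tail index $\alpha$, and let the positive part of $G$ have a moment of order $\alpha'\in(\alpha,q]$. Write $h_F$ and $h_G$ for the corresponding functions $h_j$. If the claim fails, there is a sequence of instances with $\lambda/m\to0$ in which $I$ and $J$ are compatible. Along it, $r_I(c_Iv)$ and $r_J(c_Jv)$ tend to zero locally uniformly in $v\in(0,\infty)$.

By Markov's inequality and (TA.1), $T_J(c_Jv)\le Cv^{-\alpha'}$ for all $v>0$, where $C\ge1$ may now depend on $F$ and $G$. It follows that $T_J^+(c_Jv)\le Cv^{-\alpha'}+o(1)$ uniformly in $v>0$. Indeed, this is trivial for $v\le1$, follows from \eqref{eq:env} on each interval $[1,V]$, and extends beyond a large $V$ by monotonicity. The same argument applies to $I$ with the exponent $\alpha/2$. After convolution we have, uniformly in $v$ and in $\mu,\nu\in\cM$,
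\[
(T_I^+*\mu)(c_Iv)\le Cv^{-\alpha/2}+o(1),\qquad(T_J^+*\nu)(c_Jv)\le Cv^{-\alpha'}+o(1).
\]
Every measure in $\cM$ gives mass at least $1/2$ to $[1,\infty)$. So for each fixed $v$,
\[
(T_I^-*\mu)(c_Iv)\ge h_F(v)/4-o(1),\qquad(T_J^-*\nu)(c_Jv)\ge h_G(v)/4-o(1).
\]

Write the scale in \eqref{eq:comp} as $\kappa=\tilde\kappa\,c_J/c_I$, and fix $v_1$ with $h_G(v_1)>0$. The second inequality in \eqref{eq:comp}, at $u=c_Iv_1/\tilde\kappa$, gives $h_G(v_1)/4\le C(\tilde\kappa/v_1)^{\alpha/2}+o(1)$. So $\tilde\kappa$ stays bounded away from zero. The first inequality then gives $h_F(v)\le C'v^{-\alpha'}$ for every $v$, with $C'$ independent of $v$. This is impossible, because $h_F(v)\ge\bar F(ev)$ and $\bar F$ is regularly varying with index $-\alpha>-\alpha'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trend}]
Put $m=\lfloor n\varrho_n^{1/s}\rfloor$ and $p=\varrho_n^{1/\beta}$, so that $mp\varrho_n^2\ge\frac12\log n$. Fix an index $i$. A stretch of length $m$ containing $i$ contains some $I\in\cI_2$ with $|I|>m/4$. For $j\in I$ we have $|\alpha_j-\alpha_i|\le R\varrho_n$.

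Let $u=p^{-1/\alpha_i}$ and $\gamma_j=(u/x_{0,j})^{-\alpha_j}/p$, where $x_{0,j}$ belongs to $F_j$. Then
\[
|\log\gamma_j|\le q\log R+R\varrho_n\log(1/p)/\alpha_0\le C .
\]
By \eqref{eq:hall}, $|\bar F_j(u/z)/p-\gamma_jz^{\alpha_j}|\le Cp^\beta(1\vee z)^q$. Also $|z^{\alpha_j}-z^{\alpha_i}|\le C\varrho_n(1\vee z)^q$, because both exponents lie in $[\alpha_0,q/(1+\beta)]$. Thus the noise on $I$ is $(\alpha_i,u,p)$-Pareto with $B\le C$ and $b\le C\varrho_n$. Since $\ell_I(c_Iu)\le C\log n$, we get $\Delta_I\le C\varrho_n$.

Apply this at two indices where $\alpha_j$ is smallest and largest, and use part~2 of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:lower} and~\ref{thm:vol}}

We perturb a Pareto law beyond a high threshold, as in \cite{HW} and \cite{CK15}. The iterated logarithm comes from mixing over thresholds, as in the adaptive testing bound of \cite{Spok}.

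For $p\in(0,1)$ and $t\ge0$, let $u=p^{-1/\alpha}$ and $\delta=\alpha t$. Define $G_{p,t}$ by
\[
\bar G_{p,t}(x)=x^{-\alpha}\quad(1\le x\le u),\qquad\bar G_{p,t}(x)=p\,(x/u)^{-\alpha-\delta}\quad(x>u).
\]
Let $L_{p,t}$ be its density with respect to the Pareto law with index $\alpha$.

\begin{lemma}\label{lem:G}
If $t\le\beta p^\beta$ and $p^{-t/\alpha}\le R$, then $G_{p,t}\in\cP(\alpha+\delta,\beta)$. Moreover,\begin{equation}\label{eq:chi}
\E_0\big[L_{p,t}L_{p',t'}\big]\le1+\min\{p,p'\}\,tt' .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha'=\alpha+\delta$ and $x_0=u^{\delta/\alpha'}\in[1,p^{-t/\alpha}]$. Then $\bar G_{p,t}(x)=(x/x_0)^{-\alpha'}$ for $x\ge u$. For $x_0\le x\le u$,
\[
\big|\bar G_{p,t}(x)(x/x_0)^{\alpha'}-1\big|=1-(x/u)^\delta\le\frac\delta{\alpha'\beta}\Big(\frac ux\Big)^{\alpha'\beta}=\frac{\delta p^{-\beta}}{\alpha'\beta}\Big(\frac x{x_0}\Big)^{-\alpha'\beta}.
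\]
The last prefactor is at most $1$, which proves the first claim.

Under $\PP_0$, the variable $Y=\alpha\log\varepsilon$ is standard exponential. With $y=\log(1/p)$, we have $L_{p,t}=1$ on $\{Y\le y\}$ and $L_{p,t}=(1+t)e^{-t(Y-y)}$ otherwise. For $y'=\log(1/p')\ge y$,
\[
\E_0\big[L_{p,t}(L_{p',t'}-1)\big]=p'(1+t)e^{-t(y'-y)}\Big(\frac{1+t'}{1+t+t'}-\frac1{1+t}\Big)=\frac{p'\,tt'\,e^{-t(y'-y)}}{1+t+t'} .
\]
Since $\E_0L_{p,t}=1$, this gives \eqref{eq:chi}.
\end{proof}

The condition $p^{-t/\alpha}\le R$ follows from $t\le\beta p^\beta$ when $p$ is small, uniformly for $\beta\in[\beta_0,\beta_1]$. By \eqref{eq:chi} and the Cauchy--Schwarz inequality, replacing the Pareto law by $G_{p,t}$ in $m$ coordinates alters the joint law by at most
\begin{equation}\label{eq:tv}
\big(e^{mpt^2}-1\big)^{1/2}
\end{equation}
in total variation.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A family is undetectable if some average $\bar L$ of its likelihood ratios satisfies $\E_0\bar L^2\to1$.

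\emph{Parts 1 and 2.} Take $N=1$ block, consisting of the last $m$ indices, in part~1. Take $N=\lfloor n/m\rfloor$ disjoint blocks of length $m$ in part~2. In both cases $e^\lambda\le2N\log m$. Choose $S=\lfloor\sqrt{\log m}\rfloor$ values of $\beta$ such that the numbers $1/(2\beta+1)$ are equally spaced over their range. Put
\[
p_\beta=(\lambda/m)^{1/(2\beta+1)},\qquad t_\beta=c_0\,p_\beta^\beta,\qquad0<c_0\le\min\{\beta_0,1/2\}.
\]
By Lemma~\ref{lem:G}, giving one block the law $G_{p_\beta,t_\beta}$ produces a member of the family, with $c=\alpha c_0$. Let $\bar L$ be the average of these $NS$ likelihood ratios.

We have $mp_\beta t_\beta^2\le\lambda/4$. Since $\lambda\le\sqrt m$, the ratio of the smaller to the larger of two distinct values $p_\beta,p_{\beta'}$ is at most $\epsilon_m^2$, where $\epsilon_m=\exp(-c_1\sqrt{\log m})$ and $c_1>0$. Consequently $m\min\{p_\beta,p_{\beta'}\}t_\beta t_{\beta'}\le\epsilon_m\lambda/4$. Likelihood ratios for different blocks are independent. By \eqref{eq:chi} and convexity,
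\[
\E_0\bar L^2-1\le\frac1N\Big(\frac{e^{\lambda/4}}S+e^{\epsilon_m\lambda/4}-1\Big)\le\frac{(2N\log m)^{1/4}}N\Big(\frac1S+\epsilon_m\Big)\longrightarrow0 .
\]

\emph{Part 3.} Let $m=\lceil n\varrho_n^{1/s}\rceil$ and $p=\varrho_n^{1/\beta}$. On one of $N=\lfloor n/m\rfloor$ disjoint blocks, give $\varepsilon_j$ the law $G_{p,t_j}$. Here $t_j$ rises linearly from $0$ at the ends of the block to $c_0\varrho_n$ at its center. For small $c_0$ we have $t_j\le\beta p^\beta$, and the indices $\alpha_j=\alpha(1+t_j)$ satisfy
\[
|\alpha_i-\alpha_j|\le\alpha c_0\varrho_n\min\{1,3|i-j|/m\}\le R\,(|i-j|/n)^s .
\]
Their oscillation is at least $\alpha c_0\varrho_n/2$. Since $mp\varrho_n^2\le2\log n$, the average over the blocks satisfies $\E_0\bar L^2-1\le n^{2c_0^2}/N$. This tends to zero for small $c_0$, because $N$ grows at least like a power of $n$.

\emph{Localization.} Take $t=\delta/\alpha$ and $p=(t/\beta)^{1/\beta}$. Then $G_{p,t}\in\cP(\alpha+\delta,\beta)$ for small $\delta$, and $pt^2$ is a constant multiple of $\delta^{2+1/\beta}$. The claim follows from \eqref{eq:tv}.
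\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vol} and Remark~\ref{rem:weak}]
Let all noise variables be Pareto with index $\alpha+\delta$, so that $H$ holds. Let $V$ be independent of the noise, with
\[
\PP(V=1)=\frac\alpha{\alpha+\delta},\qquad\PP(V>x)=\frac\delta{\alpha+\delta}\,x^{-\alpha}\quad(x\ge1).
\]
Then $V\varepsilon_1$ is Pareto with index $\alpha$, because for $s\ge0$
\[
\E(V\varepsilon_1)^{-s}=\Big(\frac\alpha{\alpha+\delta}+\frac\delta{\alpha+\delta}\,\frac\alpha{\alpha+s}\Big)\frac{\alpha+\delta}{\alpha+\delta+s}=\frac\alpha{\alpha+s}.
\]

\emph{The case $\alpha<q$.} Put $t=\delta/\alpha$ and $u=p^{-1/\alpha}$. Let $\sigma_j=1$ for $j\le n-m$, and let the remaining $\sigma_j$ be independent copies of $V\wedge u$, independent of the noise. For $x<u$, the events $\{(V\wedge u)\varepsilon_1>x\}$ and $\{V\varepsilon_1>x\}$ coincide. For $x\ge u$, the probability of the former is proportional to $x^{-\alpha-\delta}$. Hence the last $m$ observations have the law $G_{p,t}$, and \eqref{eq:tv} bounds the distance to the alternative. Moreover,
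\[
\E(V\wedge u)^q-1=\int_1^uqx^{q-1}\,\PP(V>x)\,dx\le\frac q{q-\alpha}\,t\,p^{-\beta_q}.
\]

All $\sigma_j$ are at least $1$. With $c_I=1$, an interval is therefore admissible if the average of $\sigma_j^q-1$ over it is at most $K-1$. For $I\in\cI_1$, this average is bounded by a running average of the last $m$ terms, taken forwards or backwards. By the maximal inequality for averages of independent, identically distributed nonnegative variables, all these averages are at most $K-1$ outside an event of probability
\[
\frac{2\,(\E\sigma_n^q-1)}{K-1}.
\]
Choose $p=(C_2t)^{1/\beta_q}$, with $C_2$ so large that this is at most $\epsilon/2$. Conditioning the volatility on the complementary event keeps it independent of the noise and alters the law by at most $\epsilon/2$. Finally, $mpt^2$ is a constant multiple of $m\delta^{2+1/\beta_q}$. So for small $c$ we have $p<1$, and \eqref{eq:tv} is at most $\epsilon/2$.

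\emph{The case $\alpha>q$.} Use $V$ without truncation. The observations then have exactly the law of the alternative, and $\E V^q-1\le tq/(\alpha-q)$. The same conditioning applies when $\delta$ is small.

\emph{Remark~\ref{rem:weak}.} Let $\sigma_j\equiv1$. Let the noise be Pareto with index $\alpha+\delta$ up to time $n-m$, and let it have the law $G_{p,t}$ afterwards, with $p=(t/\beta_0)^{1/\beta_0}$. For small $c$, both laws lie in $\cP(\alpha+\delta,\beta_0)$ by Lemma~\ref{lem:G}, and \eqref{eq:tv} is at most $\epsilon$.
\end{proof}

\section{Appendix: Admissibility of stationary volatility}

\begin{proof}[Proof of Proposition~\ref{prop:adm}]
An interval is admissible with $c_I=c$ if, over that interval, the average of $\1\{\sigma_j<c\}$ is at most $1/2$ and the average of $w(\sigma_j/c)$ is at most $K$. The two expectations are strictly below these bounds. Part~1 follows from the ergodic theorem, applied to the sequence and to its time reversal.

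For part~2 we use the following inequality of \cite{CDP}. If $Y_1,\dots,Y_m$ are jointly Gaussian and standard, and their covariance matrix has largest eigenvalue at most $\xi$, then
\[
\E\prod_{j=1}^mg(Y_j)\le\big(\E\,g(Y_1)^\xi\big)^{m/\xi}\qquad\text{for every measurable }g\ge0 .
\]
Bounding row sums, we may take $\xi=Cm^{1-D}$. Let $0\le f\le L$ and $g=e^{\theta f}$. Hoeffding's lemma and optimization over $\theta>0$ give
\[
\PP\Big(\frac1m\sum_{j=1}^mf(Y_j)>\E f(Y_1)+x\Big)\le\exp\Big(-\frac{2x^2m^D}{CL^2}\Big).
\]
Apply this to $f=\1\{\sigma(\cdot)<c\}$ and to $f=w(\sigma(\cdot)/c)\wedge L$, with $L=n^{\epsilon D/4}$. For $m\ge n^\epsilon$ we have $m^D/L^2\ge n^{\epsilon D/2}$, so the bound can be summed over the at most $2n$ intervals of $\cI_2$. The truncation is immaterial, since the moment assumption gives $\PP(\max_{j\le n}w(\sigma_j/c)>L)\to0$.
\end{proof}

\end{document}
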